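\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of Gressman's estimate\\ for cubic oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A short, self-contained proof is given of Gressman's sharp decay estimate for
oscillatory integrals whose phase has nondegenerate third derivatives in the
directions where its Hessian is small. The bound is uniform over all linear
perturbations of the phase. Only Euclidean balls are used: counting the
eigenvalues of a single Hessian shows that the near-critical points form
boundedly many clusters, and one explicit Gaussian integral turns this fact
into decay.
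\end{abstract}

This note gives a new proof of the main theorem of Gressman \cite{g08}, which
bounds the integral
\begin{equation}
I(\lambda,\xi) := \int e^{i\lambda(\Phi(x)+\xi\cdot x)}\psi(x)\,dx
\label{integral}
\end{equation}
independently of $\xi$. Here $\Phi$ is a real phase on an open convex set
$\Omega\subset\R^n$, and $\psi$ is a real amplitude with compact support in
$\Omega$. Such bounds amount to decay estimates for the Fourier transform of a
measure on the graph of $\Phi$; chapter VIII of Stein \cite{stein} gives the
background.

The classical results on degenerate phases rest on the Newton polyhedron
(Var\v{c}enko \cite{varcenko}) or on convexity (Bruna, Nagel, and Wainger
\cite{bnw}). The theorem of \cite{g08} rests instead on a condition on third
derivatives, and it allows critical points to split and merge as $\xi$ moves.
Its original proof builds a space of homogeneous type from the spectral
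projections of the Hessian, integrates by parts against a partition of unity
adapted to the resulting nonisotropic balls, and decomposes the domain by an
induction on rank. A general theory of integration by parts on such spaces was
later developed in \cite{g15}. The proof below needs none of these
constructions.

The hypotheses are those of \cite{g08}. The phase has bounded derivatives up to
order $\max\{3,n+1\}$. Write $H_x$ for its Hessian at $x$, and set
$T_x(u,v,w):=(u\cdot\nabla)(v\cdot\nabla)(w\cdot\nabla)\Phi(x)$. The
\emph{boundedness condition} is that, for some $K>0$,
\[ |T_x(u,v,w)|\le K|u||v||w| \qquad (x\in\Omega,\ u,v,w\in\R^n). \]
Let $V_{\mu,x}$ be the span of the eigenvectors of $H_x$ whose eigenvalues have
modulus at most $\mu$. The \emph{nondegeneracy condition} asks for positive
constants $K'$, $M$, $R$ with this property: whenever $x\in\Omega$,
$0\le\mu\le M$, and $v\in V_{\mu,x}$ is a unit vector, some unit vector
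$w\in V_{R\mu,x}$ satisfies
\begin{equation}
T_z(v,v,w)\ge K' \qquad\text{for all } z\in\Omega. \label{nondeg}
\end{equation}
The regularity of the amplitude is left implicit in the statement in
\cite{g08}. Here it is enough that $\widehat\psi\in L^1$, which holds if
$\psi\in C^N$ for some $N>n/2$.

\begin{theorem}\label{main}
Let $\Phi$ and $\psi$ be as above, and let $0\le k\le n$ be an integer such
that $\dim\ker H_x\le k$ for every $x\in\supp\psi$. There is a constant $C$
for which
\[ |I(\lambda,\xi)|\le C|\lambda|^{-\frac{n-k}{2}-\frac{k}{3}} \]
for all real $\lambda\ne0$ and all $\xi\in\R^n$. For every $n$ and $k$, there
are $\Phi$ and $\psi$ for which this rate is attained.
\end{theorem}

Theorem 1 of \cite{g08} is stated for small $\xi$, with $k$ equal to the
infimum of $\dim V_{M,x}$ over $\supp\psi$, and is proved there after
localizing to a small ball. To compare the two statements, observe that
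\begin{equation}
\dim\ker H_x\le\dim V_{M,y}\qquad\text{whenever } |x-y|\le M/K. \label{compare}
\end{equation}
Indeed, $\|H_y-H_x\|\le M$, so $|H_yu|\le M|u|$ on $\ker H_x$, and this kernel
therefore meets $V_{M,y}^\perp$ trivially. By \eqref{compare}, theorem
\ref{main} gives the estimate of \cite{g08} exactly as printed when
$\diam\supp\psi\le M/K$. For arbitrary supports it gives that estimate with the
supremum in place of the infimum. Some such qualification is necessary, as the
second example below shows. (The separate result of \cite{g08} on generic
cubics in high dimensions is not considered here.)

{\bf Examples.} Recall that, for $\beta\in C_c^\infty(\R)$ and $l=2,3$,
\begin{equation}
\lim_{\lambda\to+\infty}\lambda^{1/l}\int e^{i\lambda s^l}\beta(s)\,ds
=c_l\,\beta(0),\qquad c_l\ne0 \label{onedim}
\end{equation}
(see \cite[chapter VIII, \S1.3]{stein}). Sharpness comes from the example used
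in \cite{g08}, namely $\Phi(x)=\sum_{j\le k}x_j^3+\sum_{j>k}x_j^2$, taken here
on $\Omega=(-\frac16,\frac16)^n$ with $M=R=1$. For $\mu\le1$, the space
$V_{\mu,x}$ is spanned by the coordinate vectors $e_j$ with $j\le k$ and
$6|x_j|\le\mu$. A unit vector $v$ in this space has $v_j^2\ge1/k$ for one of
these $j$, and then $w=e_j$ gives $T_z(v,v,w)=6v_j^2\ge6/k$. Thus
\eqref{nondeg} holds (vacuously if $k=0$), and
$\dim\ker H_x\le\dim V_{M,x}=k$ throughout $\Omega$. If
$\psi(x)=\prod_j\beta(x_j)$ with $\beta$ supported in $(-\frac16,\frac16)$ and
$\beta(0)=1$, then \eqref{onedim} shows that
$\lambda^{\frac{n-k}{2}+\frac k3}I(\lambda,0)$ has a nonzero limit. This proves
the last assertion of theorem \ref{main}.

Next take $\Phi(x)=x^3$ on $(-2,2)$, with $K=K'=6$ and $M=R=1$, and a smooth
$\psi$ with $\psi(0)\psi(1)\ne0$. The infimum of $\dim V_{M,x}$ over
$\supp\psi$ is zero, yet $I(\lambda,0)$ has order $\lambda^{-1/3}$ rather than
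$\lambda^{-1/2}$. So the version with the infimum can fail for large supports.

The proof of the upper bound has a geometric half and an analytic half. Section
\ref{geomsec} shows that the distance between two well-separated near-critical
points is comparable to the modulus of an eigenvalue of the Hessian at either
point. Since a Hessian has only $n$ eigenvalues, there can be only boundedly
many such points. The idea of exploiting gaps in the spectrum, and the fact
that gaps fail at only boundedly many scales, are due to Gressman; proposition
\ref{eigen} below is a Euclidean counterpart of propositions 10 and 11 of
\cite{g08}, and the pigeonhole argument of proposition \ref{cover} replaces his
induction on rank. Section \ref{gausssec} localizes \eqref{integral} to balls
of radius $\lambda^{-1/3}$, where the phase is quadratic up to a bounded error.
The error is expanded in Fourier modes, each of which merely shifts $\xi$. Oh
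and Lee \cite{ohlee} used this device for nondegenerate phases, at scale
$\lambda^{-1/2}$ and with a linear approximation of the phase. Here the
quadratic term is kept and integrated exactly against a Gaussian, a standard
choice of wave packet (see C\'ordoba and Fefferman \cite{cf}). That integral
accounts for all the anisotropy of the problem. Section \ref{proofsec} joins
the two halves by one step of Newton's method.

\section{Geometry of near-critical points}
\label{geomsec}
Throughout, $A\lesssim B$ means $A\le CB$ with a constant that may depend on
$\Phi$, $\psi$, and the constants in the hypotheses, but not on $\lambda$,
$\xi$, or any other variable. The Lebesgue measure of a set $E$ is written
$|E|$, and scalars are identified with multiples of the identity matrix.

For $j=1,2$, let $Q_j$ be the closed $j\rho$-neighborhood of $\supp\psi$, where
$\rho\in(0,1]$ is fixed so small that $Q_2\subset\Omega$. The eigenvalues of
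$H_x$ are continuous in $x$ and $\supp\psi$ is compact. After shrinking $\rho$,
there is therefore a $\sigma>0$ such that
\begin{equation}
H_x\text{ has at least $n-k$ eigenvalues of modulus}\ge\sigma
\quad(x\in Q_1), \label{large}
\end{equation}
counted with multiplicity. Put $F_\xi(x):=\nabla\Phi(x)+\xi$. If
$x,x+h\in\Omega$ and $w\in\R^n$, Taylor's theorem provides a point $z$ between
$x$ and $x+h$ with
\begin{equation}
w\cdot\big(F_\xi(x+h)-F_\xi(x)-H_xh\big)=\tfrac12T_z(h,h,w). \label{taylor}
\end{equation}
In particular,
\begin{equation}
|F_\xi(x+h)-F_\xi(x)-H_xh|\le K|h|^2. \label{taylor2}
\end{equation}

The first proposition contains the only use of the nondegeneracy condition.

\begin{proposition}\label{eigen}
There is an $\epsilon\in(0,1)$, independent of $\xi$, with the following
property. If $x,y\in Q_2$, $d:=|x-y|>0$, and
$|F_\xi(y)-F_\xi(x)|\le\epsilon d^2$, then $H_x$ has an eigenvalue $\nu$ with
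$\epsilon d<|\nu|<d/\epsilon$.
\end{proposition}
\begin{proof}
Let $C_0:=(K'+2K)(1+K)$, and choose $\epsilon>0$ so that
\[ \epsilon\diam Q_2\le M,\qquad R\epsilon^2<1,\qquad (C_0+4)\epsilon<K'. \]
The last condition implies $(1+K)\epsilon<1$. Suppose that there is no such
eigenvalue. Then $V:=V_{\epsilon d,x}$ contains $V_{R\epsilon d,x}$, and
$|H_xu|\ge(d/\epsilon)|u|$ for $u\in V^\perp$.

Let $h:=y-x$ and let $v$ be the orthogonal projection of $h$ onto $V$. By
\eqref{taylor2}, $|H_xh|\le(1+K)d^2$. Since $H_x$ preserves $V$ and $V^\perp$,
\[ |h-v|\le\frac{\epsilon}{d}|H_x(h-v)|\le\frac{\epsilon}{d}|H_xh|
\le(1+K)\epsilon d<d. \]
Hence $v\ne0$, and \eqref{nondeg} with $\mu=\epsilon d$ gives a unit vector
$w\in V$ with $T_z(v,v,w)\ge K'|v|^2=K'(d^2-|h-v|^2)$ for all $z\in\Omega$.
Consequently
\begin{align*}
T_z(h,h,w)&=T_z(v,v,w)+T_z(h-v,h+v,w)\\
&\ge K'd^2-(K'+2K)\,d\,|h-v|\ \ge\ (K'-C_0\epsilon)d^2\ >\ 4\epsilon d^2.
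\end{align*}
But $w\in V$, so the left side of \eqref{taylor} is at most
$\epsilon d^2+|H_xw|\,d\le2\epsilon d^2$. This is a contradiction.
\end{proof}

\begin{proposition}\label{cover}
There is a constant $C_1$ such that, for all $\xi\in\R^n$ and $t>0$, the set
\[ E_\xi(t):=\{x\in Q_2 : |F_\xi(x)|\le t^2\} \]
can be covered by at most $C_1$ balls of radius $C_1t$.
\end{proposition}
\begin{proof}
Let $S$ be a maximal subset of $E_\xi(t)$ whose points are at mutual distance
at least $(2/\epsilon)^{1/2}t$. The balls of this radius centered on $S$ cover
$E_\xi(t)$, so it is enough to bound the cardinality of the finite set $S$.
Distinct points $x,y\in S$ satisfy
$|F_\xi(y)-F_\xi(x)|\le2t^2\le\epsilon|x-y|^2$, so proposition \ref{eigen}
applies to every such pair.

By subdividing a cube, any set of diameter $D$ can be split into at most
$L=L(n,\epsilon)$ pieces of diameter at most $\epsilon^2D/2$. Suppose that
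$\#S>L^n$. Passing $n$ times to a piece with the most points produces sets
$S=S_0\supset S_1\supset\dots\supset S_n$ with
\[ \#S_j>L^{n-j},\qquad \diam S_{j+1}\le\tfrac12\epsilon^2\diam S_j. \]
Fix $x\in S_n$, and let $d_j:=\max_{y\in S_j}|x-y|$. Each $S_j$ has at least
two points, so $d_j>0$. Also $d_j\le\diam S_j\le2d_j$, whence
$d_{j+1}\le\epsilon^2d_j$. The $n+1$ intervals $(\epsilon d_j,d_j/\epsilon)$,
$0\le j\le n$, are therefore disjoint. By proposition \ref{eigen}, each
contains the modulus of an eigenvalue of the $n\times n$ matrix $H_x$, which is
impossible. Thus $\#S\le L^n$.
\end{proof}

\section{Gaussian wave packet construction}
\label{gausssec}
In this section $\lambda=r^{-3}$ with $0<r\le\rho$. The aim is to dominate
\eqref{integral} by the integral of a positive function. Define
\begin{align*}
q_\xi(x)&:=\big|(r^2+H_x^2)^{-1/2}F_\xi(x)\big|,\\
W_\xi(x)&:=\det(1+r^{-2}H_x^2)^{-1/4}\,e^{-q_\xi(x)^2/(2r^2)}.
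\end{align*}
These expressions come from the following identity, valid for $a\in\R^n$ and
any real symmetric matrix $B$:
\begin{equation}
\left|\int e^{i(a\cdot u+\frac12u\cdot Bu)}e^{-\frac12|u|^2}du\right|
=(2\pi)^{\frac n2}\det(1+B^2)^{-\frac14}\,e^{-\frac12a\cdot(1+B^2)^{-1}a}.
\label{gauss}
\end{equation}
To verify it, diagonalize $B$ and take absolute values in the one-dimensional
formula
$\int e^{ias-(1-ib)s^2/2}ds=(2\pi/(1-ib))^{1/2}e^{-a^2/(2(1-ib))}$. When
$a=r^{-2}F_\xi(x)$ and $B=r^{-1}H_x$, the right side of \eqref{gauss} equals
$(2\pi)^{n/2}W_\xi(x)$.

\begin{proposition}\label{packet}
For $\lambda=r^{-3}$ with $0<r\le\rho$,
\[ \sup_{\xi\in\R^n}|I(\lambda,\xi)|\lesssim
\sup_{\xi\in\R^n}\int_{Q_1}W_\xi(x)\,dx. \]
\end{proposition}
\begin{proof}
Fix a smooth $\chi$, supported in the open unit ball, with
$\int\chi(u)e^{-|u|^2/2}du=1$. Replace $x$ by $x+ru$ in \eqref{integral} and
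average in $u$ to obtain
\[ I(\lambda,\xi)=\int_{Q_1}\int
e^{i\lambda(\Phi(x+ru)+\xi\cdot(x+ru))}\psi(x+ru)\chi(u)e^{-|u|^2/2}\,du\,dx. \]
Points $x\notin Q_1$ make no contribution, and $x+ru\in Q_2$ whenever
$x\in Q_1$ and $|u|\le1$. Now write $\psi$ by Fourier inversion. The mode of
frequency $\eta$ only changes $\xi$ to $\xi+\eta/\lambda$, so
\begin{equation}
\sup_\xi|I(\lambda,\xi)|\lesssim\|\widehat\psi\|_{L^1}
\sup_\xi\int_{Q_1}|J_\xi(x)|\,dx, \label{reduce}
\end{equation}
where
\[ J_\xi(x):=\int e^{i\lambda(\Phi(x+ru)+r\xi\cdot u)}\chi(u)e^{-|u|^2/2}\,du. \]

For $|u|\le1$, expand the phase as
\[ \lambda\big(\Phi(x+ru)+r\xi\cdot u\big)=\lambda\Phi(x)+r^{-2}F_\xi(x)\cdot u
+\tfrac12r^{-1}u\cdot H_xu+P_x(u). \]
The remainder $P_x$ does not depend on $\xi$, and its derivatives of order at
most two vanish at $u=0$. For $3\le|\alpha|\le\max\{3,n+1\}$,
\[ \partial^\alpha P_x(u)=r^{|\alpha|-3}(\partial^\alpha\Phi)(x+ru), \]
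which is bounded because $r\le1$. Hence $g_x:=\chi e^{iP_x}$ is supported in
the unit ball, and its derivatives up to order $n+1$ are bounded uniformly in
$x\in Q_1$ and $r$. It follows that
$|\widehat{g_x}(\eta)|\lesssim(1+|\eta|)^{-n-1}$.

Insert the Fourier inversion formula for $g_x$ into $J_\xi(x)$. Since
$r^{-2}F_\xi(x)+\eta=r^{-2}F_{\xi+r^2\eta}(x)$, the identity \eqref{gauss}
gives
\[ |J_\xi(x)|\lesssim\int(1+|\eta|)^{-n-1}\,W_{\xi+r^2\eta}(x)\,d\eta. \]
Integrate over $x\in Q_1$, performing the $x$ integration first. As
$(1+|\eta|)^{-n-1}$ is integrable, the proposition follows from \eqref{reduce}.
\end{proof}

\section{Proof of theorem 1}
\label{proofsec}
It remains to estimate the integral of $W_\xi$. The point is that, where
$q_\xi$ is small, one regularized Newton step leads to a near-critical point,
to which proposition \ref{cover} applies.

\begin{proposition}\label{newton}
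If $0<r\le\rho$ and $t\ge r$, then
$|\{x\in Q_1 : q_\xi(x)\le t\}|\lesssim t^n$ for all $\xi\in\R^n$.
\end{proposition}
\begin{proof}
Since $Q_1$ is bounded, it may be assumed that $t\le\rho$. Given $x\in Q_1$
with $q_\xi(x)\le t$, put $b:=(r^2+H_x^2)^{-1}F_\xi(x)$ and $p:=H_xb$. Then
\[ F_\xi(x)-H_xp=r^2b,\qquad
|p|^2+r^2|b|^2=b\cdot F_\xi(x)=q_\xi(x)^2\le t^2. \]
In particular $|p|\le t$, so $x-p\in Q_2$, and \eqref{taylor2} gives
\[ |F_\xi(x-p)|\le r^2|b|+K|p|^2\le rt+Kt^2\le(1+K)t^2. \]
Thus $x$ lies within distance $t$ of $E_\xi((1+K)^{1/2}t)$. By proposition
\ref{cover}, all such $x$ lie in boundedly many balls of radius $\lesssim t$.
\end{proof}

Because $I(-\lambda,\xi)=\overline{I(\lambda,\xi)}$ and
$|I(\lambda,\xi)|\le\|\psi\|_{L^1}$, it suffices to prove the estimate of
theorem \ref{main} for $\lambda=r^{-3}$ with $0<r\le\rho$. By \eqref{large},
\[ \det(1+r^{-2}H_x^2)^{-1/4}\le(r/\sigma)^{\frac{n-k}{2}}\qquad(x\in Q_1). \]
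Splitting $Q_1$ into the sets where $jr\le q_\xi<(j+1)r$ and using proposition
\ref{newton} gives, uniformly in $\xi$,
\[ \int_{Q_1}e^{-q_\xi(x)^2/(2r^2)}dx\lesssim
\sum_{j=0}^\infty e^{-j^2/2}(j+1)^nr^n\lesssim r^n. \]
Proposition \ref{packet} now yields
\[ \sup_{\xi\in\R^n}|I(\lambda,\xi)|\lesssim r^{\,n+\frac{n-k}{2}}
=\lambda^{-\frac{n-k}{2}-\frac k3}. \]
Together with the first example above, this proves theorem \ref{main}. \qed

\end{document}
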